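\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\er}{\eqref}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A sharp threshold for equations of mixed type]{A Sharp Regularity Threshold for Elliptic and Parabolic Equations of Mixed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

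\begin{abstract}
Chen and Safonov showed that the equations
\[ p\,\pa_tu=D_i(a_{ij}D_ju) \]
with bounded, uniformly positive coefficients admit neither a Harnack inequality nor a H\"older estimate. We determine how much continuity of the coefficients restores these properties. Let $p$ and $a$ have parabolic H\"older exponents $\alpha$ and $\beta$, each in $t$ alone or in $x$ alone. For scalar $a$, in particular for $x\in\bR^1$, both properties hold if and only if $\alpha+\beta>1$ or one of the coefficients is Lipschitz in $x$. In all other cases, including the borderline $\alpha+\beta=1$, there is a single equation with coefficients close to $1$ and a discontinuous solution. The criterion extends to matrices $a$, apart from two exceptional cases, and to elliptic equations of mixed type. In particular, the Harnack inequality holds with no regularity assumptions if $a=a(x)$ is symmetric. Bibliography: 20 titles.
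\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We study the equations
\begin{equation}\label{eq}
Lu:=-p\,\pa_tu+D_i(a_{ij}D_ju)=0,
\end{equation}
where the function $p=p(t,x)$ and the real matrix $a=(a_{ij}(t,x))$ satisfy
\begin{equation}\label{U}\tag{U}
\nu\le p\le\nu^{-1},\qquad a\xi\cdot\xi\ge\nu|\xi|^2,\qquad |a\xi|\le\nu^{-1}|\xi|\quad\text{for all }\xi\in\bR^n,
\end{equation}
with a constant $\nu\in(0,1)$. For $Y=(s,y)$, put $C_r(Y):=(s-r^2,s)\times B_r(y)$. By the \emph{Harnack inequality} we mean that every solution $u\ge0$ in $C_{2r}(Y)$ satisfies
\begin{equation}\label{H}
\sup_{C_r(Y_r)}u\le N\inf_{C_r(Y)}u,\qquad Y_r:=(s-2r^2,y).
\end{equation}
It implies a H\"older estimate in the usual way; see \cite[Section 1]{CS}. Except in Theorem \ref{T4}, the coefficients are smooth on $\bR^{n+1}$, and the issue is on which of their norms $N$ depends.

Two known facts will be used.
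\begin{itemize}
\item[(K1)] The inequality \er{H} holds for $r\le1$, with $N=N(n,\nu,\sup|b|)$, for the equations $u_t=D_i(a_{ij}D_ju)+b_iD_iu$ (Moser \cite{M}, Aronson and Serrin \cite{AS}) and $u_t=a_{ij}D_{ij}u+b_iD_iu$ (Krylov and Safonov \cite{KS}).
\item[(K2)] It holds for \er{eq}, with $N=N(n,\nu)$, if $p=p(x)$ (Porper and Eidelman \cite{PE}, Ferretti and Safonov \cite{FS}), and also if $p=p(t)$, by division.
\end{itemize}
For general $p=p(t,x)$, Chen and Safonov \cite[Theorem 4.2]{CS} proved that there is no such constant $N(n,\nu)$, and no uniform H\"older estimate, even for $n=1$. They constructed a family of equations whose coefficients oscillate with a fixed amplitude and a vanishing period, so these coefficients are not equicontinuous. In the positive direction, Paronetto \cite{P1,P2} obtained Harnack inequalities for weights $p(t,x)$ which may degenerate or jump. His hypotheses include a bound of $\frac d{dt}\int pvw\,dx$ by the $H^1$-norms of $v$ and $w$, which does not follow from H\"older continuity of $p$ with any exponent less than $1$.

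In this paper we find the exact boundary between regularity and its failure in the H\"older scale. Denote
\[
[f]_{t,\gamma}:=\sup\frac{|f(t,x)-f(s,x)|}{|t-s|^{\gamma/2}},\qquad
[f]_{x,\gamma}:=\sup\frac{|f(t,x)-f(t,y)|}{|x-y|^{\gamma}} .
\]
Fix $\alpha_t,\beta_t\in[0,2]$, $\alpha_x,\beta_x\in[0,1]$, and $M>0$, and assume that
\begin{equation}\label{M}
[p]_{t,\alpha_t},\quad[p]_{x,\alpha_x},\quad[a]_{t,\beta_t},\quad[a]_{x,\beta_x}\ \le M.
\end{equation}
If an exponent is $0$, the corresponding condition is omitted. Only the \emph{better} exponent of each coefficient turns out to matter:
\[ \alpha:=\max\{\alpha_t,\alpha_x\},\qquad \beta:=\max\{\beta_t,\beta_x\}. \]
We call $a$ \emph{scalar} if it is a function times the identity matrix. This is automatic for $n=1$, the setting of \cite[Theorem 4.2]{CS}.

\begin{theorem}[Sharp threshold]\label{T1}
Consider all equations \er{eq} with scalar $a$ which satisfy \er{U} and \er{M}. The following statements are equivalent.

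(I) The Harnack inequality \er{H} holds for $0<r\le1$ with a constant $N$ depending only on $n,\nu,M$, and the four exponents.

(II) There is $\rho\in(0,1)$, depending on the same quantities, such that bounded solutions in $C_1(Y)$ satisfy $\osc_{C_\rho(Y)}u\le\frac12\osc_{C_1(Y)}u$.

(III) The exponents satisfy
\begin{equation}\label{C}
\alpha+\beta>1\qquad\text{or}\qquad\max\{\alpha_x,\beta_x\}=1.
\end{equation}
\end{theorem}

For example, in terms of ordinary H\"older exponents, $p,a\in C^\gamma_x$ suffices exactly when $\gamma>1/2$, and $p,a\in C^\gamma_t$ exactly when $\gamma>1/4$. If one coefficient is unrestricted, then $C_t^\gamma$-regularity of the other suffices exactly when $\gamma>1/2$. The last two statements involve no regularity in $x$.

\begin{theorem}[Matrix coefficients]\label{T2}
The condition \er{C} implies (I) and (II) for arbitrary matrices $a$ satisfying \er{U} and \er{M}, with the possible exception of two cases:

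(E1) $\alpha_t=\alpha_x=\beta_x=0$, and $a$ is not symmetric;

(E2) $\alpha_x=\beta_t=0$, $\alpha_t\le1$, $\beta_x<1$, and $a$ is not scalar.
\end{theorem}

We do not know what happens in the cases (E1) and (E2). They cannot occur if $n=1$, or if one of $p$ and $a$ has both of its exponents positive. Nor can they occur if $a$ is symmetric and the conditions \er{M} concern only $t$, or only $x$. Taking $\beta_t=2$ and rescaling, we obtain a counterpart of (K2).

\begin{corollary}\label{C3}
If $a=a(x)$ is symmetric, then \er{H} holds for all $r>0$ and all $p=p(t,x)$ in \er{U}, with $N=N(n,\nu)$.
\end{corollary}

When \er{C} fails, one equation already exhibits the loss of continuity. Put
\[ \|f\|_{(\alpha)}:=\sup|f|+[f]_{t,\alpha_t}+[f]_{x,\alpha_x}, \]
and define $\|f\|_{(\beta)}$ similarly.

\begin{theorem}[Discontinuous solution]\label{T4}
Let $n=1$, let \er{C} fail, and let $0<\eta\le1/10$. There are functions $p$ and $a$ on $\bR^2$, smooth outside the origin, with
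\[ \|p-1\|_{(\alpha)}+\|a-1\|_{(\beta)}\le\eta, \]
and a function $u$ which is bounded near the origin, is a smooth solution of \er{eq} in $\{t>-4\}\setminus\{(0,0)\}$, and satisfies
\[ |u(0,x)-\sign x|\le2\eta\quad\text{for }0<|x|\le1. \]
\end{theorem}

In Section \ref{S2} we prove $\bL^2$-estimates for small perturbations of certain model operators. The endpoint estimates use the Hilbert transform device of Kaplan \cite{Ka} and fractional time derivatives as in Dier and Zacher \cite{DZ} and Auscher and Egert \cite{AE}. The exponent $1/2$ is familiar from these works on maximal regularity; for a measurable factor like $p$ in that theory, see \cite{ADLO,AO}. Intermediate exponents are reached by interpolating the \emph{coefficients}, in the manner of Stein \cite{St}. In Section \ref{S3}, exponential weights (cf. \cite{CT}) and Moser iteration convert these estimates into pointwise bounds for the resolvent. These bounds replace the Aleksandrov estimate and the barriers in Section \ref{S4}, where we derive \er{H} by the method of growth lemmas \cite{La,KS,FS}.

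Section \ref{S5} contains the counterexamples. The underlying mechanism, a drift created by homogenization, is that of \cite{CS}. To reach $\alpha+\beta=1$, we accumulate this drift over a lacunary sequence of frequencies. When one exponent is $0$, we also use a recursion of Rudin--Shapiro type, as in Fournier \cite{Fo}. In Section \ref{S6} we obtain the sharp threshold for elliptic equations of mixed type.
\smallskip

BASIC NOTATIONS: Repeated indices are summed, and $D=(D_1,\dots,D_n)$. For $X=(t,x)$ and $Y=(s,y)$, put $d(X,Y):=\max\{|t-s|^{1/2},|x-y|\}$. The norm in $\bL^q(\bR^{n+1})$ is $\|\cdot\|_q$; for $q=2$ we write $\|\cdot\|$, and $(\cdot,\cdot)$ is the complex inner product. The class $C_b^\infty$ consists of the smooth functions which are bounded together with all their derivatives. The symbols $\flat$ and $\sharp$ each stand for one of the variables $t$, $x$, and $|f|_{\flat,\gamma}:=\sup|f|+[f]_{\flat,\gamma}$. In Sections \ref{S2}--\ref{S4}, positive constants $N,c$ depend only on $n,\nu,\alpha,\beta$, unless otherwise indicated.

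\section{Energy estimates near model operators}\label{S2}

Fix $\alpha,\beta\ge0$ with $\alpha+\beta>1$, and the variables $\flat$ and $\sharp$ in which $p$ and $a$, respectively, are regular. A \emph{model operator} $L^0$ has coefficients $p^0,a^0\in C_b^\infty$ which satisfy \er{U} and are of one of the following types.
\begin{itemize}
\item[(T1)] $\beta=0$, $\flat=t$, and $p^0=p^0(x)$.
\item[(T2)] $\alpha=0$, $\sharp=t$, and $a^0=a^0(x)$ is symmetric or constant.
\item[(T3)] $\alpha,\beta>0$, $p^0$ is independent of $\flat$, and $a^0$ is independent of $\sharp$. If $(\flat,\sharp)=(t,x)$, we also require that $p^0$ be constant or that $a^0(t)=\varkappa(t)a^0(0)$ with a scalar function $\varkappa$.
\end{itemize}
Let $\cK_\ve$ be the class of operators $L$ with coefficients in $C_b^\infty$ which satisfy \er{U} and, for some model operator,
\[ |p-p^0|_{\flat,\alpha}+|a-a^0|_{\sharp,\beta}\le\ve, \]
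where $a=a^0$ for type (T1) and $p=p^0$ for type (T2). This class is invariant under translations and under \emph{magnification}, that is, composition of the coefficients with $(t,x)\mapsto(\rho^2t,\rho x)$, $0<\rho\le1$.

Put $\sigma:=\frac12(1+\min\{\alpha+\beta,2\})$, so that $1<\sigma<\min\{\alpha+\beta,2\}$, and
\[ |g|_t:=|g|_{t,\sigma},\qquad |g|_x:=|g|_{x,1}. \]
Let $J$ and $\cH$ be the Fourier multipliers in $t$ with symbols $1+|\tau|$ and $i\sign\tau$. Define the spaces $E$ and $W$ by the norms
\[ \|u\|_E^2:=\|J^{1/2}u\|^2+\|Du\|^2,\qquad \|u\|_W:=\|u\|+\|u_t\|+\|D^2u\|. \]
The quantity $\|J^{1/2}u\|^2$ is equivalent to $\|u\|^2+\int\|u(\cdot+h,\cdot)-u\|^2h^{-2}dh$. Since $\sigma>1$, it follows that
\begin{equation}\label{mult}
\|J^{1/2}(gu)\|\le N|g|_t\,\|J^{1/2}u\|.
\end{equation}

For complex-valued $P,A\in C_b^\infty$ and $\xi\in\bC^n$, consider the operator
\begin{equation}\label{cM}
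\cM u:=(p^0+P)u_t+u-(D_i-\xi_i)\big[(a^0_{ij}+A_{ij})(D_j-\xi_j)u\big].
\end{equation}
We write $(\cM u,w)=((p^0+P)u_t,w)+\fa(u,w)$, where the form $\fa$ is obtained by one integration by parts. For $P=0$, $A=0$, $\xi=0$ we use the notation $\cM^0=1-L^0$ and $\fa^0$. We begin with the situation in which one coefficient carries all the regularity.

\begin{lemma}\label{L21}
There is $\ve_0=\ve_0(n,\nu,\alpha,\beta)>0$ with the following property. Let $|\xi|$, $\sup|P|$, and $\sup|A|$ be at most $\ve_0$, and suppose that either

(A) the type is (T1) or (T3), and $|P|_\flat\le\ve_0$; or

(B) the type is (T2) or (T3), and $|A|_\sharp\le\ve_0$.

\noindent Then $\|u\|_E\le N\|\cM u\|$ for all $u\in W$.
\end{lemma}

\begin{proof}
By density, we may take $u$ in the Schwartz class. For type (T3) with $\flat=x$, introduce the new time $\int_0^t ds/p^0(s)$. This replaces $p^0$ by $1$ and $P$ by $P/p^0$, and changes the relevant norms by bounded factors. Thus for types (T1) and (T3) we may assume that $p^0=p^0(x)$, and that $p^0=1$ if $\flat=x$. Then $\re(p^0u_t,u)=0$ and $(p^0u_t,\cH u)\ge\nu\||\pa_t|^{1/2}u\|^2$. Hence
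\begin{equation}\label{kap}
\re(\cM^0u,w)\ge c\|u\|_E^2\qquad\text{for } w:=u+\tfrac12\nu^2\cH u,
\end{equation}
and $\|w\|_E\le2\|u\|_E$.

(A) If $\flat=t$, then \er{mult} gives
\[ |(\cM u,w)-(\cM^0u,w)|\le N\ve_0\|u\|_E\|w\|_E. \]
If $\flat=x$, the same bound holds with $(\cM u,w/(1+\ol P))$ in place of $(\cM u,w)$, because the coefficient of $u_t$ cancels and $|DP|\le N\ve_0$. In both cases the assertion follows from \er{kap}.

(B) First let $\sharp=t$. Put $Z^2:=\|J^{1/2}u\|^2+\|J^{1/2}Du\|^2$. As $a^0$ does not depend on $t$, we have
\[
\re(\cM^0u,u_t)\ge\nu\|u_t\|^2-N_1Z^2,\qquad
\re(\cM^0u,Ju)\ge\tfrac\nu2Z^2-N_2\|u_t\|^2.
\]
For type (T2) one can take $N_1=0$, since $\fa^0$ is Hermitian. For type (T3) one can take $N_2=0$, since $p^0$ does not depend on $t$. Therefore a combination $w$ of $u_t$ and $Ju$, with controlled positive coefficients, satisfies $\re(\cM^0u,w)\ge c(\|u_t\|^2+Z^2)$. The difference $\fa-\fa^0$ is a sum of terms $(gu',w')$, where $u'\in\{u,D_ju\}$, $w'\in\{w,D_iw\}$, and $|g|_t\le N\ve_0$. By \er{mult}, each of them is at most $N\ve_0Z\|J^{-1/2}w'\|\le N\ve_0Z^2$. Also $|(Pu_t,w)|\le N\ve_0(\|u_t\|^2+Z^2)$. For small $\ve_0$ we conclude that $\|u_t\|+Z\le N\|\cM u\|$.

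Now let $\sharp=x$, so that the type is (T3) and $a^0=a^0(t)$. Then $\|\cM u-\cM^0u\|\le N\ve_0\|u\|_W$, and it suffices to prove $\|u\|_W\le N\|\cM^0u\|$. By \er{kap}, both $u$ and $g:=p^0u_t-a^0_{ij}D_{ij}u$ have norms at most $N\|\cM^0u\|$. If $p^0$ is constant, then $\re(g,-\Delta u)\ge\nu\|D^2u\|^2$. This bounds $D^2u$, and hence $u_t$. If $a^0=\varkappa(t)a^0(0)$, then $\nu^2\le\varkappa\le\nu^{-2}$ and $\re(g,u_t/\varkappa)\ge\nu^3\|u_t\|^2$. This bounds $u_t$, hence $a^0_{ij}(0)D_{ij}u$, and hence $D^2u$.
\end{proof}

For a bounded H\"older continuous function $f$, let $Gf$ be the unique bounded solution of $u-Lu=f$ in $\bR^{n+1}$. Let $G^0f$ be the same for $L^0$.

\begin{theorem}\label{T22}
There is $\ve_1=\ve_1(n,\nu,\alpha,\beta)>0$ such that for $L\in\cK_\ve$, $0<\ve\le\ve_1$, $f\in C_0^\infty(\bR^{n+1})$, and $|\xi|\le\ve_1$,
\begin{align}
\|e^{\xi\cdot x}Gf\|_E&\le N\|e^{\xi\cdot x}f\|,\label{R1}\\
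\|Gf-G^0f\|&\le N\ve\|f\|.\label{R2}
\end{align}
\end{theorem}

\begin{proof}
Put $P:=(p-p^0)/\ve$ and $A:=(a-a^0)/\ve$. For type (T3), take Littlewood--Paley decompositions $P=\sum_{k\ge0}p_k$ in the variable $\flat$ and $A=\sum_{k\ge0}a_k$ in the variable $\sharp$. The $k$th frequency is $2^k$ for $x$ and $4^k$ for $t$. Then
\begin{gather*}
\sup|p_k|\le N2^{-k\alpha},\qquad |p_k|_\flat\le N2^{k(\sigma-\alpha)},\\
\sup|a_k|\le N2^{-k\beta},\qquad |a_k|_\sharp\le N2^{k(\sigma-\beta)}.
\end{gather*}
Choose $\theta\in(0,1)$ with $\sigma(1-\theta)<\alpha$ and $\sigma\theta<\beta$. In the strip $S:=\{0\le\re z\le1\}$ define
\[ P_z:=\sum_k2^{k\sigma(z-\theta)}p_k,\qquad A_z:=\sum_k2^{k\sigma(\theta-z)}a_k. \]
We have $P_\theta=P$, $A_\theta=A$, and $|P_z|+|A_z|\le N$ in $S$. Moreover, $|P_z|_\flat\le N$ for $\re z=0$, and $|A_z|_\sharp\le N$ for $\re z=1$. Since $P,A\in C_b^\infty$, the series converge in $C_b^\infty$ uniformly in $S$. For types (T1) and (T2), simply put $P_z:=P$, $A_z:=A$, $\theta:=1/2$.

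Let $\cM(z,\lambda,\xi):W\to\bL^2$ be the operator \er{cM} with the perturbations $\lambda P_z$ and $\lambda A_z$. Here $\lambda\in\bC$, $\xi\in\bC^n$, and $|\lambda|,|\xi|\le2\ve_1$. For small $\ve_1$, Lemma \ref{L21} applies on both boundary lines of $S$. In addition,
\begin{equation}\label{qual}
\|u\|_W\le C\big(\|\cM(z,\lambda,\xi)u\|+\|u\|_E\big),
\end{equation}
where $C$ depends on the smoothness of the coefficients, but not on $z,\lambda,\xi$. To see this, divide by the coefficient of $u_t$, multiply by $-\Delta\ol u$, and integrate by parts.

Call $(\lambda,\xi)$ \emph{good} if $\cM(z,\lambda,\xi)$ is invertible for all $z\in S$, with inverses $\bL^2\to W$ bounded uniformly in $z$. The point $(0,0)$ is good. Indeed, join $(p^0,a^0)$ to the constant pair $(p^0(0),a^0(0))$ by a segment, which consists of model pairs, and apply the method of continuity with Lemma \ref{L21} and \er{qual}. At any good point, the three lines theorem and Lemma \ref{L21} give
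\begin{equation}\label{three}
\|\cM(z,\lambda,\xi)^{-1}f\|_E\le N\|f\|\quad\text{for all }z\in S.
\end{equation}
By \er{qual}, the inverses are then bounded from $\bL^2$ to $W$ by a constant which is the same for all good points. Thus all admissible points within a fixed distance of a good point are good, and so all of them are good.

By interior estimates, $\cM(\theta,\ve,0)^{-1}f$ is bounded, so it equals $Gf$. The identity
\[ \cM(\theta,\ve,\xi)^{-1}(e^{\xi\cdot x}f)=e^{\xi\cdot x}Gf \]
is clear for purely imaginary $\xi$. It extends to the remaining $\xi$ because both sides are analytic in $\xi$ with values in $\bL^2_{\rm loc}$. Now \er{R1} follows from \er{three}. The estimate \er{R2} is the Schwarz lemma for the function $\lambda\mapsto\cM(\theta,\lambda,0)^{-1}f-G^0f$, evaluated at $\lambda=\ve$.
\end{proof}

\section{Pointwise estimates for the resolvent}\label{S3}

In this section $L\in\cK_\ve$ with $\ve\le\ve_1$. The operator $G$ preserves positivity, and $G1=1$. Hence $Gf(X)=\int f\,d\mu_X$ with a probability measure $\mu_X$, which is carried by the past of $X$.

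\begin{theorem}\label{T31}
There is $m=m(n)>2$ such that for all points $X$, Borel sets $\Gamma$, and $R>0$,
\begin{align}
\mu_X(\Gamma)&\le N\big(|\Gamma|^{1/2}+|\Gamma|^{1/m}\big),\label{ac}\\
\mu_X\big(\bR^{n+1}\setminus C_R(X)\big)&\le\omega(R):=Ne^{-R/N}.\label{tail}
\end{align}
\end{theorem}

\begin{proof}
Put $q:=2+2/n$, $\ell:=2+1/n$, and $1/m:=1/2-1/\ell$. The Hausdorff--Young inequality gives $\|u\|_q\le N\|u\|_E$. Apply \er{R1} to the operator with the coefficients $p(t/k^2,x/k)$, $a(t/k^2,x/k)$, where $k\ge1$, and return to the original variables. For real $\xi$ with $|\xi|\le\ve_1$ we obtain
\begin{equation}\label{scaled}
\|e^{k\xi\cdot x}(k^2-L)^{-1}h\|_q\le Nk^{-2+(n+2)(1/2-1/q)}\|e^{k\xi\cdot x}h\|\le N\|e^{k\xi\cdot x}h\|.
\end{equation}
By monotone convergence, this holds for all bounded H\"older continuous $h\ge0$.

Let $0\le f\in C_0^\infty$, $f\not\equiv0$, and put $u:=Gf$, $w:=e^{\xi\cdot x}u$, $g:=e^{\xi\cdot x}f$. Normalize $f$ so that $\|g\|_2+\|g\|_m=1$. The function $u$ vanishes up to some time $t_0$ and is positive afterwards. For $t>t_0$ and $k>1$,
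\[ (k^2-L)u^k\le k^2u^k+ku^{k-1}f. \]
By the maximum principle, \er{scaled}, and H\"older's inequality,
\[ \|w\|_{qk}^k\le N\big(k^2\|w\|_{2k}^k+k\|w\|_{\ell k}^{k-1}\|g\|_{m_k}\big),\qquad \frac1{m_k}:=\frac12-\frac{k-1}{\ell k}. \]
Since $2<m_k<m$, we have $\|g\|_{m_k}\le1$. Thus $I(r):=\max\{1,\|w\|_2,\|w\|_r\}$ satisfies $I(qk)\le(Nk^2)^{1/k}I(\ell k)$. Also $I(q)\le N$ by \er{R1}. Iteration with $k=(q/\ell)^j$, $j=1,2,\dots$, yields
\begin{equation}\label{sup}
\sup e^{\xi\cdot x}Gf\le N\big(\|e^{\xi\cdot x}f\|_2+\|e^{\xi\cdot x}f\|_m\big).
\end{equation}

Taking $\xi=0$, we get \er{ac}. For \er{tail}, we may assume that $X=0$. If $\Gamma$ is a unit cube centered at $(s,y)$, $y\ne0$, then \er{sup} with $\xi=-\ve_1y/|y|$ gives $\mu_0(\Gamma)\le Ne^{-\ve_1|y|}$. Summation over cubes bounds the measure of $\{-R^2\le t\le0,\ |x|\ge R\}$ by $Ne^{-R/N}$. Finally, $(1-L)e^{-\nu t}\ge0$, so the maximum principle gives $\mu_0\{t<-R^2\}\le e^{-\nu R^2}$.
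\end{proof}

This theorem allows us to compare local solutions with the global resolvent. A solution in a closed cylinder means a solution in the open cylinder which is continuous on its closure.

\begin{corollary}\label{C32}
Let $u\ge0$ be a solution of \er{eq} in $\ol{C_{3R}(X)}$. Let $f\in C_0^\infty(\bR^{n+1})$, $0\le f\le1$, and $f\le u$ in $C_{3R}(X)$. Then $u(X)\ge Gf(X)-2\omega(R)$.
\end{corollary}

\begin{proof}
We may assume that $\omega(R)\le1/2$. Take a smooth function $0\le g\le1$ which is $0$ where $d(\cdot,X)\le R$ and $1$ where $d(\cdot,X)\ge2R$. By \er{tail}, $Gg(X)\le\omega(R)$, and $Gg\ge1/2$ on the parabolic boundary of $C_{3R}(X)$. The function $v:=u-Gf+2Gg$ is non-negative on this boundary, and $(1-L)v=u-f+2g\ge0$ inside. Hence $v(X)\ge0$.
\end{proof}

We also need a lower bound, but only for the model operators.

\begin{lemma}\label{L33}
Let $w\ge0$ be bounded, let $(1-L^0)w\ge0$ for $t>0$, and let $w(0,\cdot)\ge1$ on $B_1$. Then $w\ge c(n,\nu,T)>0$ on $[1,T]\times B_T$ for every $T>1$.
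\end{lemma}

\begin{proof}
For types (T1) and (T3), choose $g\in C_0^\infty(B_1)$ with $0\le g\le1$ and $g=1$ on $B_{1/2}$. Let $z$ be the bounded solution of $L^0z=0$ with $z(0,\cdot)=g$. Extended by $1$ for $t<0$, it is a solution in $\bR\times B_{1/2}$. A chain of Harnack inequalities (K2) gives $z\ge c$ on $[1,T]\times B_T$, and the maximum principle gives $w\ge e^{-t/\nu}z$.

For type (T2), we may assume that $a^0$ is symmetric. Let $\varphi\ge0$ be the first Dirichlet eigenfunction of $-D_i(a^0_{ij}D_j)$ in $B_1$, with $\max\varphi=1$, extended by zero. Its eigenvalue satisfies $\lambda\le N$. Let $z$ be the bounded solution of $z_t=D_i(a^0_{ij}D_jz)$ with $z(0,\cdot)=\varphi$. Then $z(h,\cdot)\ge e^{-\lambda h}\varphi$. Since the equation is autonomous, $z(t+h,\cdot)\ge e^{-\lambda h}z(t,\cdot)$, so that $z_t\ge-\lambda z$.

By Aronson \cite{Ar}, the fundamental solution of this equation lies between two Gaussian kernels with constants depending on $n$ and $\nu$. The upper bound gives $e^{-\lambda}\le N\int\varphi$, and then the lower bound gives $z\ge c$ on $[\nu,T]\times B_T$. With $K:=(1+\lambda)/\nu$, we have
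\[ (1-L^0)\big[e^{-Kt}z(\nu t,x)\big]=e^{-Kt}\big[(1-Kp^0)z-(1-\nu p^0)z_t\big]\le0. \]
Therefore $w\ge e^{-Kt}z(\nu t,x)$.
\end{proof}

\section{Growth lemmas and the Harnack inequality}\label{S4}

Fix $R_1\ge1$ such that $\omega(R_1)\le1/100$.

\begin{lemma}\label{L41}
There is $\theta_0=\theta_0(n,\nu,\alpha,\beta)>0$ with the following property. Let $L\in\cK_{\ve_1}$, $0<\rho\le1$, and let $u\ge0$ be a solution in $\ol{C_\rho(X)}$. If
\[ |\{u\le1\}\cap C_\rho(X)|\le\theta_0|C_\rho(X)|, \]
then $u(X)\ge1/2$.
\end{lemma}

\begin{proof}
Magnify so that $\rho=3R_1$. In Corollary \ref{C32}, let $f$ increase to the indicator function of $\{u>1\}\cap C_\rho(X)$. This gives
\[ u(X)\ge1-3\omega(R_1)-\mu_X\big(\{u\le1\}\cap C_\rho(X)\big), \]
and it remains to use \er{ac}.
\end{proof}

\begin{lemma}\label{L42}
There are constants $\ve_2\in(0,\ve_1]$, $R_2\ge3$, and $c_1\in(0,1)$, depending only on $n,\nu,\alpha,\beta$, with the following property. Let $L\in\cK_{\ve_2}$, $0<\rho\le1$, $Y=(s,y)$, and $X\in[s,s+4\rho^2]\times\ol{B_{2\rho}(y)}$. Then every solution $u\ge0$ in $\ol{C_{R_2\rho}(X)}$ satisfies
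\[ u(X)\ge c_1\inf_{C_\rho(Y)}u. \]
\end{lemma}

\begin{proof}
After translation and magnification, we may assume that $Y=0$, $\rho=4R_1$, and the infimum equals $1$. Fix $f\in C_0^\infty(C_\rho(0))$ with $0\le f\le1$ and $f=1$ on $(-2-R_1^2,-2)\times B_{R_1+1}$. By \er{tail} for $L^0$, we have $G^0f(-2,\cdot)\ge1/2$ on $B_1$. By Lemma \ref{L33}, $G^0f\ge4c_1$ on $C_1(X)$ with some $c_1>0$.

Choose $R$ with $2\omega(R)<c_1$, and then $R_2\ge3$ with $R_2\rho\ge3R+1$. Corollary \ref{C32} gives $u>Gf-c_1$ on $C_1(X)$. By \er{R2}, the set $\{|Gf-G^0f|>c_1\}$ has measure at most $N\ve_2^2$, which is less than $\theta_0|C_1(X)|$ for small $\ve_2$. On the rest of $C_1(X)$ we have $u>2c_1$. Now apply Lemma \ref{L41} to $u/(2c_1)$.
\end{proof}

\begin{theorem}\label{T43}
For $L\in\cK_{\ve_2}$, the inequality \er{H} holds for $0<r\le1$ with $N=N(n,\nu,\alpha,\beta)$.
\end{theorem}

\begin{proof}
We may take $r=1$ and work in $C_2:=C_2(0)$. Put
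\[ \Omega:=C_{19/10}(0),\qquad \delta:=\frac1{10(R_2+2)}\le\frac1{50}. \]
For $Z\in\Omega$, the closure of $C_{(R_2+2)\delta}(Z)$ lies in $C_2$. This justifies all applications of Lemma \ref{L42} below.

\emph{Step 1: chains.} Let $u\ge0$ be a solution in $C_2$. If $X=(t,x)$ and $Y=(s,y)$ belong to $\Omega$, $t-s\ge1/2$, and $0<\rho\le\delta$, then
\begin{equation}\label{chain}
u(X)\ge c_1^{4/\rho^2}\inf_{C_\rho(Y)}u.
\end{equation}
Indeed, divide the segment from $Y$ to $X$ into $\lfloor(t-s)/\rho^2\rfloor$ equal parts. Each part has a time increment in $[\rho^2,2\rho^2]$ and a space increment of length at most $16\rho^2\le\rho$. Lemma \ref{L42} transfers a lower bound from the cylinder of radius $\rho$ at one division point to the cylinder at the next.

\emph{Step 2: decay of oscillation.} Let $0\le u\le1$ be a solution in $C_2$. We claim that one of the functions $u$, $1-u$ is at least $1/8$ on a cylinder of controlled radius inside $C_{1/2}((-2,0))$.

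Translate and magnify the latter cylinder to $C_{4R_1}(0)$, and put $Q:=C_{1/2}((-1/2,0))$ in the new variables. Fix $\zeta\in C_0^\infty(C_{4R_1}(0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $C_{R_1}(Z)$ for all $Z\in Q$. Let $w:=G(\zeta u)$. Corollary \ref{C32}, applied to $u$ and $1-u$, gives
\[ u\ge w-0.02,\qquad 1-u\ge0.97-w\qquad\text{on }Q. \]
By \er{R1}, $\|w\|_E\le N$. Hence $\|w(\cdot+H)-w\|\le N\rho$ whenever $d(H,0)\le4\rho$. For small $\rho$, the cylinder $Q$ contains at least $c\rho^{-n-2}$ disjoint cylinders $Q_j$ of radius $2\rho$. If $w_j$ is the mean of $w$ over $Q_j$, the last estimate implies
\[ \sum_j\int_{Q_j}|w-w_j|^2\le N\rho^2. \]
So for some $j$, we have $|w-w_j|\le0.1$ on $Q_j=C_{2\rho}(Y)$ outside a set of measure $N\rho^2|Q_j|$. Fix $\rho$ so small that this measure is at most $\theta_0|C_\rho|$. Outside the exceptional set, $u>1/4$ if $w_j\ge1/2$, and $1-u>1/4$ otherwise. Lemma \ref{L41}, applied at each point of $C_\rho(Y)$, proves the claim.

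Together with \er{chain}, the claim gives $\osc_{C_1(0)}u\le1-c$. By translation, magnification, and iteration, every bounded solution in a cylinder $C_\rho(Y)$, $\rho\le1$, satisfies
\begin{equation}\label{osc}
\osc_{C_{\kappa\rho}(Y)}u\le2^{-\gamma-1}\osc_{C_\rho(Y)}u,\qquad\gamma:=-\log_2c_1,
\end{equation}
with a controlled constant $\kappa\in(0,1)$.

\emph{Step 3: conclusion.} Let $u\ge0$ be a solution in $C_2$, with $u(X_0)=1$ at a point $X_0\in C_1((-2,0))$. Let $Y_0$ maximize $(\delta-d(\cdot,X_0))^\gamma u$ over $\ol{C_\delta(X_0)}$, and put $2\rho:=\delta-d(Y_0,X_0)>0$. Then
\[ u(Y_0)\ge\Big(\frac\delta{2\rho}\Big)^\gamma,\qquad u\le2^\gamma u(Y_0)\quad\text{in }C_\rho(Y_0). \]
By \er{osc}, $u\ge u(Y_0)/2$ in $C_{\kappa\rho}(Y_0)$. Put $\rho_j:=2^j\kappa\rho$ and $Y_{j+1}:=Y_j+(4\rho_j^2,0)$, and stop at the index $k$ with $\delta/2<\rho_k\le\delta$. The total shift in time is at most $2\delta^2$, so all these points lie in $\Omega\cap\{t<-3/2\}$. Applying Lemma \ref{L42} $k$ times, we find
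\[ \inf_{C_{\rho_k}(Y_k)}u\ge\tfrac12\,2^{-k\gamma}u(Y_0)\ge\tfrac12(\kappa/2)^\gamma. \]
Now \er{chain} gives $u\ge c$ in $C_1(0)$, which is \er{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The statement (II) follows from (I) by applying \er{H} to $u-\inf u$ and $\sup u-u$ and iterating. To prove (I), write \er{eq} as
\[ u_t=D_i(p^{-1}a_{ij}D_ju)+p^{-2}(D_ip)a_{ij}D_ju \]
if $\alpha_x=1$, and as $u_t=p^{-1}a_{ij}D_{ij}u+p^{-1}(D_ia_{ij})D_ju$ if $\beta_x=1$. In both cases (K1) applies. So let $\alpha_x,\beta_x<1$ and $\alpha+\beta>1$. If $\alpha_t>1$, we discard the assumptions on the regularity of $a$ and set $\beta_t=\beta_x=0$.

Translate $Y$ to the origin. Fix a smooth function $\chi$ on $\bR$ such that $|\chi'|\le1$, $\chi(s)=s$ for $|s|\le4$, and $\chi'$ has compact support. Replace $p$ by
\[ p\big(r^2\chi(t),r\chi(x_1),\dots,r\chi(x_n)\big), \]
and do the same with $a$. The new coefficients belong to $C_b^\infty$, and on $C_2(0)$ they are those of the rescaled equation. Define $p^0$ and $a^0$ by setting equal to zero, in each coefficient, every variable in which its exponent is positive. Let $\flat$ and $\sharp$ be variables in which the maxima $\alpha$ and $\beta$ are attained.

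If $\alpha_t>1$, the pair $(p^0,a^0)$ is of type (T1). If $\alpha=0$, it is of type (T2), because (E1) is excluded. In the remaining case it is of type (T3). Indeed, if $(\flat,\sharp)=(t,x)$, then the exclusion of (E2) means that $p^0$ is constant, or $a^0$ is constant, or $a^0$ is scalar.

The new operator belongs to $\cK_\ve$ with $\ve\le NMr^{\gamma_0}$, where $\gamma_0$ is the least positive exponent. Theorem \ref{T43} therefore gives \er{H} for $r\le r_0$, with $r_0$ depending only on the quantities in (I). For $r_0<r\le1$, use a chain of these inequalities.
\end{proof}

\section{Parabolic equations with discontinuous solutions}\label{S5}

In this section $n=1$ and \er{C} fails. Increasing $\alpha_t$ and $\beta_t$ only strengthens Theorem \ref{T4}, up to a constant factor in $\eta$. So we may assume that
\[ \alpha_t=\alpha,\qquad\beta_t=\beta,\qquad\alpha+\beta=1,\qquad\alpha_x,\beta_x<1. \]
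We use fast variables $(s,y)$, and $\la\cdot\ra$ denotes the mean value of a function which is $2\pi$-periodic in both of them. The norms $\|\cdot\|_{(\alpha)}$ and $\|\cdot\|_{(\beta)}$ are applied to such functions with $(s,y)$ in place of $(t,x)$.

\begin{lemma}\label{L51}
For any $\delta,K>0$, there are real trigonometric polynomials $\phi(s,y)$ and $\psi(s,y)$ such that
\begin{gather*}
\|\phi_s\|_{(\alpha)}+\|\phi_{yy}\|_{(\alpha)}+\|\psi_s\|_{(\beta)}+\|\psi_{yy}\|_{(\beta)}\le N\delta,\\
b^0:=\la(\phi_s+\phi_{yy})\psi_{sy}\ra\ge K,
\end{gather*}
where $N$ depends only on the exponents.
\end{lemma}

\begin{proof}
For integers $m\ge1$ and $\Lambda\ge3$, put $\vartheta_k:=\Lambda^{2k}s+\Lambda^ky$ and
\[ V_\gamma:=\sum_{k=1}^m\Lambda^{-k\gamma}e^{i\vartheta_k},\qquad0<\gamma\le1. \]
Splitting the sum at the scale of the increment, we see that $\sup|V_\gamma|$, $[V_\gamma]_{t,\gamma}$, and $[V_\gamma]_{x,\gamma'}$ are bounded independently of $m$ and $\Lambda$, provided $\gamma'\le\gamma$ and $\gamma'<1$. Note also that $\pa_s\pa_y^{-2}V_\gamma=-iV_\gamma$.

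For $\gamma=0$, put $h:=m^{-1/2}$, $P_0:=0$, $Q_0:=1$,
\[ P_k:=P_{k-1}+he^{i\vartheta_k}\ol{Q_{k-1}},\qquad Q_k:=Q_{k-1}-he^{i\vartheta_k}\ol{P_{k-1}}, \]
and $V_0:=P_m$. Since $|P_k|^2+|Q_k|^2=(1+h^2)^k$, we have $|V_0|<2$. The polynomial $V_0$ is a combination of the exponentials with phases $\vartheta_k+\sum_{j<k}\sigma_j\vartheta_j$, $\sigma_j\in\{0,\pm1\}$, and its coefficients do not depend on $\Lambda$. The $y$-frequencies of these phases are positive and distinct. The constant term of each $Q_k$ is $1$, so the coefficient of $e^{i\vartheta_k}$ in $V_0$ is $h$. On each of the exponentials, the symbol of $\pa_s\pa_y^{-2}$ tends to $-i$ as $\Lambda\to\infty$. Given $m$, we fix $\Lambda$ so large that $|\pa_s\pa_y^{-2}V_0|\le3$.

The functions $\phi:=\delta\re\pa_y^{-2}V_\alpha$ and $\psi:=\delta\re\pa_y^{-2}V_\beta$ satisfy the required norm estimate. Let $c_k(\gamma)$ be the coefficient of $e^{i\vartheta_k}$ in $V_\gamma$. The components of $\phi_s+\phi_{yy}$ and $\psi_{sy}$ with phase $\vartheta_k$ are
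\[ \delta c_k(\alpha)(\sin\vartheta_k+\cos\vartheta_k)\qquad\text{and}\qquad\delta c_k(\beta)\Lambda^k\cos\vartheta_k. \]
At least one of $\alpha,\beta$ is positive, so other phases do not contribute to $b^0$. Thus
\[ b^0=\frac{\delta^2}2\sum_{k=1}^m\Lambda^kc_k(\alpha)c_k(\beta)\ge\frac{\delta^2}2\sqrt m, \]
and it remains to take $m$ large.
\end{proof}

The next theorem shows that coefficients arbitrarily close to $1$ can imitate any smooth drift. We use the Fredholm alternative from \cite[Theorem 3.1]{CS}: if a parabolic operator $\bar L$ without a zero order term has smooth coefficients, periodic in both variables, and $v>0$ is a periodic solution of $\bar L^*v=0$, then $\bar Lw=f$ with smooth periodic $f$ has a periodic solution if and only if $\la fv\ra=0$.

\begin{theorem}\label{T52}
Let $b$ be a smooth function on $\Sigma:=[t_0,t_1]\times\bR$ which vanishes for $|x|\ge\rho$. Let $U$ be a smooth solution of $U_t=U_{xx}+bU_x$ in $\Sigma$, with bounded derivatives of all positive orders. Then for every $\eta\in(0,1/2)$, there are $p$ and $a$ such that
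\[ p-1,\ a-1\in C_0^\infty\big((t_0,t_1)\times(-2\rho,2\rho)\big),\qquad\|p-1\|_{(\alpha)}+\|a-1\|_{(\beta)}\le\eta, \]
and every solution $u$ of \er{eq} in $\Sigma$, with $u-U$ bounded, satisfies
\begin{equation}\label{appr}
\sup_\Sigma|u-U|\le\sup_{\bR}|(u-U)(t_0,\cdot)|+\eta.
\end{equation}
\end{theorem}

\begin{proof}
Take $\phi,\psi$ from Lemma \ref{L51}, with a small $\delta$ and $K>\sup|b|$. Choose $\zeta\in C_0^\infty((t_0,t_1)\times(-2\rho,2\rho))$ with $0\le\zeta\le1$ and
\begin{equation}\label{err}
\int_{t_0}^{t_1}\sup_x|e|\,dt\le\frac\eta4,\qquad e:=(\zeta^2-1)bU_x.
\end{equation}
Put $\zeta_1:=\zeta b/b^0$, so that $|\zeta_1|\le1$. For $0<\ve<1$, define
\begin{equation}\label{pa}
p:=\frac{1-\ve^\alpha\zeta_1\phi_{yy}}{1+\ve^\alpha\zeta_1\phi_s},\qquad
a:=\frac{1+\ve^\beta\zeta\psi_s}{1+\ve^\beta\zeta\psi_{yy}},\qquad (s,y):=(\ve^{-2}t,\ve^{-1}x).
\end{equation}
If $F$ is periodic and $g:=\ve^\alpha F(\ve^{-2}t,\ve^{-1}x)$, then $\|g\|_{(\alpha)}\le\|F\|_{(\alpha)}$, and
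\[ \|\zeta_1g\|_{(\alpha)}\le\|g\|_{(\alpha)}+\|\zeta_1\|_{(\alpha)}\sup|g|\le6\|F\|_{(\alpha)} \]
for small $\ve$. Here we use that $\sup|g|\to0$ if $\alpha>0$, and $\|\zeta_1\|_{(\alpha)}\le5$ if $\alpha=0$. The same holds for $\beta$ and $\zeta$. These norms are submultiplicative, so expansion of the denominators gives $\|p-1\|_{(\alpha)}+\|a-1\|_{(\beta)}\le N\delta$. We take $\delta$ so small that this is at most $\eta$.

Consider $U^\ve:=U+\ve^{1+\beta}\zeta\psi_yU_x$. By the choice of $a$,
\begin{align*}
aU^\ve_x&=(1+\ve^\beta\zeta\psi_s)U_x+\ve^{1+\beta}a\psi_y(\zeta U_x)_x,\\
U^\ve_t&=U_t+\ve^{\beta-1}\zeta\psi_{sy}U_x+O(\ve).
\end{align*}
Consequently,
\[ LU^\ve=U_{xx}-pU_t+\ve^{\beta-1}(1-p)\zeta\psi_{sy}U_x+\ve^\beta\big[\psi_s+(a\psi_y)_y\big](\zeta U_x)_x+O(\ve). \]
Let $\bar p$, $\bar a$, $v$, and $\varkappa$ be the limits, as $\ve\to0$, of $p$, $a$, $1+\ve^\alpha\zeta_1\phi_s$, and $\ve^\beta$, regarded as functions of the independent variables $t,x,s,y$. Since $\alpha+\beta=1$, we get $LU^\ve=\cR+o(1)$ uniformly in $\Sigma$, where
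\[ \cR:=U_{xx}-\bar pU_t+\frac{\zeta_1\zeta}v(\phi_s+\phi_{yy})\psi_{sy}U_x+\varkappa\big[\psi_s+(\bar a\psi_y)_y\big](\zeta U_x)_x. \]

Put $\bar Lw:=-\bar pw_s+(\bar aw_y)_y$. If $\alpha>0$, then $\bar p=v=1$. If $\alpha=0$, then $\varkappa=0$, $\bar a=1$, $v=1+\zeta_1\phi_s$, and $\bar pv=1-\zeta_1\phi_{yy}$. In both cases,
\[ \bar L^*v=(\bar pv)_s+(\bar av_y)_y=0,\qquad\la v\ra=\la\bar pv\ra=1, \]
and
\[ \la v\cR\ra=U_{xx}-U_t+\zeta_1\zeta b^0U_x=e. \]
Hence for each $(t,x)$, the equation $\bar Lw=e-\cR$ has a periodic solution with $\la w\ra=0$. It is unique by the strong maximum principle, and it vanishes where $\zeta=0$. It is smooth in all four variables, because $(w,\lambda)\mapsto\bar Lw+\lambda$, $\la w\ra=0$, $\lambda\in\bR$, is an isomorphism between periodic H\"older spaces which depends smoothly on $(t,x)$.

The function $\tilde U:=U^\ve+\ve^2w(t,x,\ve^{-2}t,\ve^{-1}x)$ satisfies
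\[ L\tilde U=e+o(1),\qquad\tilde U-U=O(\ve) \]
uniformly in $\Sigma$, and $\tilde U=U$ for $t=t_0$. Since $p\ge1/2$, the maximum principle gives
\[ \sup_\Sigma|u-\tilde U|\le\sup_\bR|(u-U)(t_0,\cdot)|+2\int_{t_0}^{t_1}\sup_x|L\tilde U|\,dt. \]
In view of \er{err}, this implies \er{appr} for small $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take a smooth non-decreasing function $F$ with $F(z)=\sign z$ for $|z|\ge1$. For $-4\le t<0$, put
\[ U:=F\big(x/\sqrt{-t}\,\big)+\eta x,\qquad b:=(U_t-U_{xx})/U_x. \]
Then $b$ is smooth and vanishes for $|x|\ge\sqrt{-t}$. Let $t_k:=-4^{1-k}$, $k\ge0$. Apply Theorem \ref{T52} in each strip $[t_k,t_{k+1}]\times\bR$, with $\rho=\sqrt{-t_k}$ and with $2^{-k-1}\eta$ in place of $\eta$. Denote the resulting coefficients by $p^{(k)},a^{(k)}$, and set
\begin{equation}\label{sum}
p:=1+\sum_k(p^{(k)}-1),\qquad a:=1+\sum_k(a^{(k)}-1).
\end{equation}
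The supports of the terms are disjoint and accumulate only at the origin. Thus $p$ and $a$ have the required properties.

For $-4\le t<0$, let $u$ solve \er{eq} with $u(-4,\cdot)=U(-4,\cdot)$ and with $u-\eta x$ bounded on each strip. Summing the estimates \er{appr}, we obtain
\begin{equation}\label{close}
|u-U|\le\eta\quad\text{for }-4\le t<0.
\end{equation}
Near any point $(0,x)$ with $x\ne0$, the function $u$ is a bounded solution of the heat equation, so it extends smoothly up to $t=0$. By \er{close}, $|u(0,x)-\sign x-\eta x|\le\eta$. Continue $u$ for $t>0$ as the solution of the heat equation with these initial data. The resulting function has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The implications (III)$\Rightarrow$(I)$\Rightarrow$(II) were obtained in the proof of Theorem \ref{T2}. Suppose that (III) fails. Use the construction above with $\eta$ small enough, in terms of $\nu$ and $M$, and keep only the terms with index less than $k$ in \er{sum}. These coefficients are smooth and satisfy \er{U} and \er{M}. For $k\ge1$, the function $u$ solves the corresponding equation in $C_1(Y_k)$, where $Y_k:=(t_k,0)$. For any fixed $\rho$ and large $k$, \er{close} gives
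\[ \osc_{C_\rho(Y_k)}u\ge2-2\eta,\qquad\osc_{C_1(Y_k)}u\le2+4\eta. \]
This contradicts (II). For $n>1$, regard $p,a,u$ as functions of $(t,x_1)$.
\end{proof}

\section{Elliptic equations of mixed type}\label{S6}

Finally, consider the equations
\begin{equation}\label{ell}
D_i(a^1_{ij}D_ju)+a^2_{ij}D_{ij}u=0,
\end{equation}
where the smooth matrices $a^1(x)$ and $a^2(x)$ satisfy \er{U}. The Harnack inequality fails in this class by \cite[Example 1.7]{FS} and \cite[Section 2]{CS}. Here the classification has no exceptional cases.

\begin{theorem}\label{T61}
Let $\alpha,\beta\in[0,1]$. Consider all equations \er{ell} with $[a^1]_{x,\beta}\le M$ and $[a^2]_{x,\alpha}\le M$, with the same convention on zero exponents. The inequality $\sup_{B_r}u\le N\inf_{B_r}u$ holds for all solutions $u\ge0$ in $B_{2r}$, $r\le1$, with $N=N(n,\nu,M,\alpha,\beta)$, if and only if $\alpha+\beta>1$ or $\max\{\alpha,\beta\}=1$.
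\end{theorem}

\begin{proof}
If $\max\{\alpha,\beta\}=1$, then (K1) applies. Let $\alpha,\beta<1$ and $\alpha+\beta>1$. We repeat Sections \ref{S2}--\ref{S4} for the operator
\[ L:=-\pa_t+D_i(a^1_{ij}D_j)+a^2_{ij}D_{ij}, \]
with $\flat=\sharp=x$ and with model operators having constant coefficients. Now $A$ is the perturbation of $a^1$, and $P$ is that of $a^2$. In case (A) of Lemma \ref{L21}, integration by parts gives $|(\cM u-\cM^0u,w)|\le N\ve_0\|u\|_E\|w\|_E$. In case (B), we have $\|\cM u-\cM^0u\|\le N\ve_0\|u\|_W$. So the lemma remains true, and Theorem \ref{T22} follows by the same proof. Sections \ref{S3} and \ref{S4} use only this theorem, the maximum principle, the inequality $Lu^k\ge ku^{k-1}Lu$, invariance under translation and magnification, and Lemma \ref{L33}, which holds for constant coefficients. We obtain \er{H} for $L$, and apply it to solutions independent of $t$.

For the converse, we may increase the exponents so that $\alpha,\beta\in(0,1)$ and $\alpha+\beta=1$, and we may take $n=1$. Fix a function $\zeta\in C_0^\infty((0,1/2))$, $\zeta\not\equiv0$, with $0\le\zeta\le1$, and put
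\[
a^1:=1+\delta\ve^\beta\zeta(x)\sum_{k=1}^m3^{-k\beta}\sin\frac{3^kx}\ve,\qquad
a^2:=1+\delta\ve^\alpha\zeta(x)\sum_{k=1}^m3^{-k\alpha}\cos\frac{3^kx}\ve.
\]
For a small $\delta$ independent of $m$, and small $\ve$, these coefficients are admissible. Let $u$ be the solution which equals $2+x$ for $x\le0$. It is increasing, and
\[
(\log u')'=-\frac{(a^1)'}{a^1+a^2}=-\frac{(a^1)'}{a^1+1}+\frac{(a^1)'(a^2-1)}{(a^1+1)(a^1+a^2)}.
\]
The first term on the right has zero integral over $(0,1/2)$. The integral of the second tends to $\frac18\delta^2m\int\zeta^2dx$ as $\ve\to0$. Hence the constant slope of $u$ on $[1/2,\infty)$ can be made arbitrarily large. So $u(3/4)$ is arbitrarily large, while $u>0$ in $(-2,2)$ and $u(0)=2$.
\end{proof}

\end{document}
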